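\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\bG}{\mathbb G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\Remark}{\medskip\noindent\textit{Remark.}\ }

\begin{document}
\title[Dimension-free capacitary estimates]{Dimension-free capacitary estimates for all positive solutions of semilinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every nonnegative solution of $\partial_tu-\Delta u+g(u)=0$ in $\R^N\times(0,\infty)$ is pointwise comparable to a capacitary potential of its initial data, and is $\sigma$-moderate. Here $g$ is any convex function whose logarithmic slope stays between two exponents $1<q_1\le q_2<\infty$. The constants depend on these exponents only, and not on $N$. For $g(u)=u^q$, $q>1$, we expand the potential in a Wiener series. For the maximal solution attached to a closed set, this series is equivalent to that of Marcus and V\'eron if $q>3$. If $q\le3$, we prove that their upper estimate fails, and ours replaces it.
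\end{abstract}
\maketitle

\section*{Version fran\c caise abr\'eg\'ee}
Soit $g$ une fonction convexe v\'erifiant \eqref{hyp}. \`A toute mesure de Borel positive $\nu$, finie ou non, on associe une solution $u_\nu$ de \eqref{eq} et un potentiel $\cP_\nu$ construit \`a partir du noyau de la chaleur. Le Th\'eor\`eme~\ref{t:main} donne $\cP_\nu\le u_\nu\le C\cP_\nu$, o\`u $C$ ne d\'epend pas de la dimension. Le Th\'eor\`eme~\ref{t:mod} montre que toute solution positive est de cette forme. Pour $g(r)=r^q$, le Th\'eor\`eme~\ref{t:wiener} exprime le potentiel par une s\'erie de Wiener. D'apr\`es le Th\'eor\`eme~\ref{t:comp}, la s\'erie de \cite{MV2} majore la solution maximale, \`a une constante uniforme pr\`es, si et seulement si $q>3$.

\section{Main results}
Let $Q=\R^N\times(0,\infty)$, $N\ge1$. By a \emph{solution} we mean a nonnegative $u\in C^{2,1}(Q)$ such that
\begin{equation}\label{eq}
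\partial_tu-\Delta u+g(u)=0\quad\text{in }Q.
\end{equation}
We assume that $g\in C^1([0,\infty))$ is convex, $g(0)=0$, and, for some $1<q_1\le q_2<\infty$,
\begin{equation}\label{hyp}
0<q_1g(r)\le rg'(r)\le q_2g(r)\qquad\forall r>0.
\end{equation}
Examples are $r^q$, $r^{q_1}+r^{q_2}$ and $r^q\log(1+r)$, with $q>1$. If $F\subset\R^N$ is closed, $\bar u_F$ is the largest solution which tends to $0$ as $t\to0$, locally uniformly in $F^c$.

For $g(r)=r^q$, Marcus and V\'eron \cite{MV1} attached an initial trace to every solution, and proved that it determines the solution if $q<q_c=1+2/N$. For $q\ge q_c$, the main theorem of \cite{MV2}, developed in \cite{MV3}, asserts that $\bar u_F$ is comparable, with constants depending on $N$ and $q$, to
\begin{equation}\label{W}
W_F(x,t)=t^{-\frac1{q-1}}\sum_{n\ge0}(n+1)^{\frac N2-\frac1{q-1}}e^{-n/4}\,
C_{2/q,q'}\Big(\frac{F\cap T_n(x,t)}{\sqrt{(n+1)t}}\Big).
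\end{equation}
Here $q'=q/(q-1)$, $C_{2/q,q'}$ is the Bessel capacity, and
$$T_n(x,t)=\{y:\ nt\le|x-y|^2<(n+1)t\}.$$
(Closed shells give a comparable series.) Building on that work, Gkikas and V\'eron \cite{GV} showed that for $g(r)=r^q$, $q\ge q_c$, all solutions are $\sigma$-moderate. The elliptic counterpart is due to Mselati, Dynkin and Marcus; see \cite{Ma}. For $q=2$, Delmas and Dhersin \cite{DD} had earlier estimated maximal solutions by a capacity with Gaussian weight. They allow arbitrary space-time sets, and their proof gives a constant depending on $N$.

Let $H$ be the heat kernel, $\bH\mu(\cdot,t)=H(\cdot,t)*\mu$, and
$$\bG[f](x,t)=\int_0^t\!\!\int_{\R^N}H(x-y,t-s)f(y,s)\,dy\,ds .$$
All measures are positive Borel measures on $\R^N$, and $|\mu|$ is the total mass of $\mu$. Let $\cM$ be the set of finite measures $\mu$ with $g(\bH\mu)\in L^1(\R^N\times(0,1))$. It is a convex cone, and contains every measure lying below one of its elements. For $\mu\in\cM$ there is a unique solution $u_\mu$ such that $u_\mu+\bG[g(u_\mu)]=\bH\mu$. It increases with $\mu$, and it is the decreasing limit, as $s\to0$, of the solutions starting from $\bH\mu(\cdot,s)$ at time $s$. Since $u_\mu\le\bH\mu$,
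\begin{equation}\label{low}
u_\mu\ge J[\mu]:=\bH\mu-\bG[g(\bH\mu)].
\end{equation}

\begin{definition}
For a measure $\nu$ with values in $[0,\infty]$, put
$$u_\nu=\sup\{u_\mu:\mu\in\cM,\ \mu\le\nu\},\qquad
\cP_\nu=\sup\{J[\mu]:\mu\in\cM,\ \mu\le\nu\}.$$
A solution is $\sigma$-moderate if it is the limit of $u_{\mu_n}$ for an increasing sequence $\mu_n\in\cM$.
\end{definition}

The definition of $\cP_\nu$ does not involve solving \eqref{eq}. Our main result is that this potential describes $u_\nu$ everywhere.

\begin{theorem}\label{t:main}
There is a constant $C=C(q_1,q_2)$ such that, for every $N\ge1$ and every measure $\nu$, the function $u_\nu$ is a solution and
\begin{equation}\label{bil}
\cP_\nu(x,t)\le u_\nu(x,t)\le C\,\cP_\nu(x,t)\qquad\forall(x,t)\in Q.
\end{equation}
\end{theorem}

The next result shows that \eqref{bil} covers all solutions.

\begin{theorem}\label{t:mod}
Every solution $u$ of \eqref{eq} is $\sigma$-moderate. If $\mu_n\in\cM$ increases and $u_{\mu_n}\uparrow u$, then $u=u_\nu$ with $\nu=\lim\mu_n$.
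\end{theorem}

For powers, the first assertion is the result of \cite{MV1,GV}. To our knowledge it is new for general $g$. Our proof uses neither $W_F$, nor the fine topology, nor a representation theorem for equations with singular potentials.

For a Borel set $E$, let $\nu_E$ be the measure equal to $\infty$ on the sets meeting $E$ and to $0$ on the others. Thus $\mu\le\nu_E$ means $\mu(E^c)=0$.

\begin{corollary}\label{c:F}
For every closed set $F$ we have $\bar u_F=u_{\nu_F}$. If $g(r)=r^q$, $q>1$, then
$$c_q\,\mathrm{Cap}_q\Big(\frac{F-x}{\sqrt t}\Big)\le t^{\frac1{q-1}}\bar u_F(x,t)\le C(q)\,\mathrm{Cap}_q\Big(\frac{F-x}{\sqrt t}\Big),$$
where $c_q=(q-1)q^{-q'}$ and $\mathrm{Cap}_q$ is the Gaussian capacity
$$\mathrm{Cap}_q(E)=\sup\big\{\bH\mu(0,1)^{q'}:\ \mu\in\cM,\ \mu(E^c)=0,\ \bG[(\bH\mu)^q](0,1)\le1\big\}.$$
\end{corollary}

For $q=2$ this is the estimate of \cite{DD} for sets contained in one time slice, now with a constant independent of $N$. We turn to Wiener series. The symbol $\approx$ denotes two-sided inequalities with constants depending only on $N$ and $q$.

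\begin{definition}
Let $g(r)=r^q$. For $\delta>0$ put
$$\cE_\delta(\mu)=\int_0^\delta\!\!\int_{\R^N}(\bH\mu)^q\,dy\,ds,\qquad
\cC_\delta(\nu)=\sup\{|\mu|-\cE_\delta(\mu):\mu\in\cM,\ \mu\le\nu\}.$$
\end{definition}

\begin{theorem}\label{t:wiener}
Let $N\ge1$ and $g(r)=r^q$, $q>1$. For every measure $\nu$,
\begin{equation}\label{ser}
u_\nu(x,t)\approx t^{-N/2}\sum_{n\ge0}e^{-n/4}\,\cC_{t/(n+1)}\big(\nu|_{T_n(x,t)}\big)\qquad\text{in }Q.
\end{equation}
In particular, for every closed set $F$,
\begin{equation}\label{V}
\bar u_F(x,t)\approx t^{-\frac1{q-1}}\sum_{n\ge0}(n+1)^{\frac1{q-1}-\frac N2}e^{-n/4}\,
C_{2/q,q'}\Big(\sqrt{\tfrac{n+1}t}\,\big(F\cap T_n(x,t)\big)\Big).
\end{equation}
\end{theorem}

No condition $q\ge q_c$ is needed. For $q<q_c$ and $F=\{0\}$, \eqref{V} gives the size $(1+|x|)^{2/(q-1)-N}e^{-|x|^2/4}$ at $t=1$, in agreement with \cite{BPT}. The series \eqref{V} measures the $n$-th shell at the scale of its thickness, whereas \eqref{W} measures it at the scale of its radius. The following theorem says when this matters.

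\begin{theorem}\label{t:comp}
Let $N\ge1$ and $g(r)=r^q$. If $q>3$, then $\bar u_F\approx W_F$ for all closed sets $F$. If $1<q\le3$, then $W_F\le c(N,q)\bar u_F$ still holds, but the compact sets $F^k=\{y:k\le|y|^2\le k+1\}$ satisfy
$$\lim_{k\to\infty}\bar u_{F^k}(0,1)/W_{F^k}(0,1)=\infty .$$
\end{theorem}

\Remark Thus the upper estimate stated in \cite{MV2} is false for $q_c\le q\le3$. When $q<2$ this can be seen directly. The function $e^{-t}\bH\one_{F^k}$ is a subsolution, so $\bar u_{F^k}(0,1)\ge c\,k^{N/2-1}e^{-k/4}$, while \eqref{W} gives $W_{F^k}(0,1)\le c'k^{N/2-1/(q-1)}e^{-k/4}$. The capacities in \eqref{V} do occur at an intermediate stage of the argument in \cite{MV2}. Passing from them to \eqref{W} requires $C_{2/q,q'}(\rho E)\le c\rho^{N-2/(q-1)}C_{2/q,q'}(E)$ with $\rho=n+1$, and this inequality is not uniform for large $\rho$. The lower estimate of \cite{MV2} and the $\sigma$-moderateness statements of \cite{MV2,GV} are confirmed by the results above.

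\section{Proof of the upper estimate in Theorem \ref{t:main}}\label{s:up}
In this section and the next, $c$, $C$ and $C_0$ depend only on $q_1$ and $q_2$. By \eqref{hyp}, $g(\theta r)\le\theta^{q_1}g(r)$ for $\theta\le1$ and $g(\theta r)\le\theta^{q_2}g(r)$ for $\theta\ge1$. Hence the Legendre transform $g^*(r)=\sup_{s\ge0}(rs-g(s))$ satisfies
\begin{equation}\label{gstar}
\theta^{q_2'}g^*(r)\le g^*(\theta r)\le\theta^{q_1'}g^*(r)\qquad\forall\theta\ge1,\ r\ge0.
\end{equation}

We recall some standard consequences of the maximum principle. Since $g$ is superadditive, sums of supersolutions are supersolutions. Given $\varepsilon>0$, there is $A>0$, independent of $R$, such that
\begin{equation}\label{KO}
b(y)=\varepsilon+A\Big(\frac R{R^2-|y-x|^2}\Big)^{2/(q_1-1)}
\end{equation}
is a supersolution in $B_R(x)$ (the Keller--Osserman barrier). For large $R$ we have $b(x)\le2\varepsilon$. It follows that all solutions lie below the solution of $\phi'=-g(\phi)$, $\phi(0+)=\infty$, and so form a compact family in $C^{2,1}_{\rm loc}(Q)$.

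In particular, if a subset of $\cM$ is directed upward, the supremum of the corresponding $u_\mu$ is a solution, and is the limit along an increasing sequence of that subset. This applies to $\{\mu\in\cM:\mu\le\nu\}$. So $u_\nu$ is a solution, and the lower estimate in \eqref{bil} follows from \eqref{low}, as in \cite{MV2}.

For bounded $f\ge0$, let $u_f$ be the bounded solution with initial value $f$. It is increasing and subadditive in $f$, and every solution satisfies $u(\cdot,\cdot+s)=u_{u(\cdot,s)}$ for $s>0$.

We shall work in backward self-similar variables centred at $(0,1)$:
$$y=e^{-\tau/2}z,\qquad s=1-e^{-\tau},\qquad (z,\tau)\in Q.$$
Put $d\gamma=H(z,1)\,dz$, $d\omega=e^{-\tau}d\gamma\,d\tau$ and $L=\Delta-\frac12z\cdot\nabla$. The Ornstein--Uhlenbeck semigroup
$$P_\tau h(z)=e^{\tau L}h(z)=\int h\big(e^{-\tau/2}z+\sqrt{1-e^{-\tau}}\,w\big)\,d\gamma(w)$$
is symmetric with respect to $\gamma$, and $P_\tau h(z)=\bH h(y,s)$. Therefore
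\begin{equation}\label{dict}
\bH h(0,1)=\int h\,d\gamma,\qquad \bG[g(\bH h)](0,1)=\int g(P_\tau h)\,d\omega .
\end{equation}

The first lemma controls our test functions. The quotient $|\nabla\xi|^2/\xi$ is familiar from the smooth truncation of potentials \cite[\S3.3]{AH}. We set it equal to $0$ if $\xi\equiv0$.

\begin{lemma}\label{l:S}
Put $\Lambda(\xi)=\xi+2|L\xi|+|\nabla\xi|^2/\xi$. For a bounded measurable $k\ge0$ on $Q$, let
$$\eta_k=\int_0^\infty e^{-\sigma}P_\sigma[k(\cdot,\sigma)]\,d\sigma,\qquad S[k](\cdot,\tau)=\Lambda(P_\tau\eta_k).$$
Then $\int g^*(S[k])\,d\omega\le c\int g^*(k)\,d\omega$.
\end{lemma}

\begin{proof}
Let $1<r<\infty$, and let $\|\cdot\|_r$ be the norm of $L^r(\gamma)$. Constants $c_r$ depend only on $r$. For bounded $h$, Gaussian integration by parts gives
$$\nabla P_sh(z)=\frac1{2\sqrt{e^s-1}}\int h\big(e^{-s/2}z+\sqrt{1-e^{-s}}\,w\big)\,w\,d\gamma(w).$$
For a unit vector $e$, the law of $w\cdot e$ under $\gamma$ depends on neither $e$ nor $N$. By H\"older's inequality,
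$$|\nabla P_sh|\le c_rs^{-1/2}(P_s|h|^r)^{1/r}.$$
If $h\ge0$, the Cauchy--Schwarz inequality followed by H\"older's gives
$$|\nabla P_sh|^2\le c_rs^{-1}\,P_sh\,(P_sh^r)^{1/r}.$$
Note that $\|(P_s|h|^r)^{1/r}\|_r=\|h\|_r$. For $\varphi\in C_c^\infty$ we have
$$\int\varphi\,LP_sh\,d\gamma=-\int\nabla P_{s/2}\varphi\cdot\nabla P_{s/2}h\,d\gamma .$$
The first gradient bound, with exponents $r'$ and $r$, yields $\|LP_sh\|_r\le c_rs^{-1}\|h\|_r$. Altogether,
$$\|\Lambda(P_sh)\|_r\le c_r(1+1/s)\|h\|_r\qquad\text{for }h\ge0.$$

On nonnegative functions, $\Lambda$ is convex and homogeneous of degree one. Since $P_\tau\eta_k=\int_0^\infty e^{-\sigma}P_{\tau+\sigma}[k(\cdot,\sigma)]\,d\sigma$, it follows that
$$\|S[k](\cdot,\tau)\|_r\le c_r\int_0^\infty\Big(1+\frac1{\tau+\sigma}\Big)e^{-\sigma}\|k(\cdot,\sigma)\|_r\,d\sigma .$$
Apply H\"older's inequality to the first term. To the second apply Hilbert's inequality: the kernel $(\tau+\sigma)^{-1}$ defines a bounded operator on $L^r(0,\infty)$. We obtain
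\begin{equation}\label{Lr}
\|S[k]\|_{L^r(\omega)}\le c_r\|k\|_{L^r(\omega)}.
\end{equation}

We conclude by Marcinkiewicz's argument. Take $r_1=(1+q_2')/2$ and $r_2=1+q_1'$. Split $k$ at height $\lambda$. As $S$ is subadditive, \eqref{Lr} gives
$$\omega\{S[k]>2\lambda\}\le c\int_{\{k>\lambda\}}(k/\lambda)^{r_1}d\omega+c\int_{\{k\le\lambda\}}(k/\lambda)^{r_2}d\omega .$$
Integrate against $g^*(\lambda)\,d\lambda/\lambda$ over $(0,\infty)$. The left side gives at least $(\log2)\int g^*(S[k]/4)\,d\omega$. On the right, \eqref{gstar} shows that $g^*(\lambda)\le(\lambda/k)^{q_2'}g^*(k)$ for $\lambda<k$, and $g^*(\lambda)\le(\lambda/k)^{q_1'}g^*(k)$ for $\lambda\ge k$. As $r_1<q_2'$ and $r_2>q_1'$, the right side gives at most $c\int g^*(k)\,d\omega$. The factor $1/4$ is removed by \eqref{gstar}.
\end{proof}

The next lemma is the main step. Its test function has the form used in \cite{MV2}, but it is built from the maximizer of a variational problem and is integrated against the Gaussian weight, as in \cite{DD}. No slicing is required.

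\begin{lemma}\label{l:key}
Let $f\ge0$ be bounded and measurable, and let $(x,t)\in Q$. There is a function $h$, $0\le h\le f$, such that
$$\bG[g(\bH h)](x,t)\le\tfrac14\bH h(x,t),\qquad u_f(x,t)\le C_0\,\bH h(x,t).$$
\end{lemma}

\begin{proof}
Translation and parabolic scaling replace $g$ by $tg$, which also satisfies \eqref{hyp}. So we may assume that $(x,t)=(0,1)$.

The set $\{h:0\le h\le f\}$ is weak-$*$ compact in $L^\infty(\gamma)$. By dominated convergence, the functional
$$h\mapsto\int h\,d\gamma-4\int g(P_\tau h)\,d\omega$$
is sequentially weak-$*$ continuous on it. Let $h$ be a maximizer, and put
$$a=\int h\,d\gamma,\qquad k=4g'(P_\tau h),\qquad\eta=\eta_k .$$
By the symmetry of $P_\tau$, the first order condition reads $\int(1-\eta)(\tilde h-h)\,d\gamma\le0$ whenever $0\le\tilde h\le f$. The choice $\tilde h=f\one_{\{\eta<1\}}$ gives
$$\int(1-\eta)_+f\,d\gamma+\int\eta h\,d\gamma\le a .$$
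Now $\int\eta h\,d\gamma=\int k\,P_\tau h\,d\omega$, and $rg'(r)=g(r)+g^*(g'(r))$. Hence
\begin{equation}\label{EL}
\int(1-\eta)_+f\,d\gamma+4\int g(P_\tau h)\,d\omega+4\int g^*(k/4)\,d\omega\le a .
\end{equation}
In view of \eqref{dict}, this contains the first inequality of the lemma.

The function $v(z,\tau)=u_f(e^{-\tau/2}z,1-e^{-\tau})$ satisfies $\partial_\tau v=Lv-e^{-\tau}g(v)$. Put
$$\psi=e^{-\tau}P_\tau\eta,\qquad\theta=(1-\psi)_+,\qquad m=2q_1'>2 .$$
Then $(\partial_\tau+L)\psi=e^{-\tau}(2L-1)P_\tau\eta$, and $|\nabla\psi|^2\le|\nabla\psi|^2/\psi$ where $\theta>0$. Thus
\begin{align*}
(\partial_\tau+L)\theta^m&=-m\theta^{m-1}(\partial_\tau+L)\psi+m(m-1)\theta^{m-2}|\nabla\psi|^2\\
&\le m^2e^{-\tau}\theta^{m-2}S[k].
\end{align*}
Since $(m-2)q_1=m$ and $\theta\le1$, Young's inequality gives
$$m^2v\,\theta^{m-2}S[k]\le g(\theta^{m-2}v)+g^*(m^2S[k])\le\theta^mg(v)+g^*(m^2S[k]).$$
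The functions $v$, $\psi$ and their first two space derivatives are bounded on $\R^N$, locally uniformly in $\tau>0$. We may therefore integrate by parts:
$$\frac d{d\tau}\int v\theta^m d\gamma=\int\big(v(\partial_\tau+L)\theta^m-e^{-\tau}g(v)\theta^m\big)d\gamma\le e^{-\tau}\int g^*(m^2S[k])\,d\gamma .$$
The product $v\theta^m$ is bounded. It tends to $f(1-\eta)_+^m$ in $L^1(\gamma)$ as $\tau\to0$, and pointwise to $u_f(0,1)$ as $\tau\to\infty$. Consequently
$$u_f(0,1)\le\int(1-\eta)_+f\,d\gamma+\int g^*(m^2S[k])\,d\omega .$$
By Lemma~\ref{l:S}, \eqref{gstar} and \eqref{EL}, the right side is at most $C_0a$.
\end{proof}

To pass from bounded data to arbitrary solutions we need an elementary lemma. For $\mu\in\cM$ and a function $w\ge0$ on $Q$, write
$$\mu\prec w\qquad\text{if}\qquad\lim_{t\to0}\int_{\R^N}\big(\bH\mu(y,t)-w(y,t)\big)_+dy=0 .$$
This relation is additive: $\mu_1\prec w_1$ and $\mu_2\prec w_2$ imply $\mu_1+\mu_2\prec w_1+w_2$.

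\begin{lemma}\label{l:tr}
Let $\mu\in\cM$.

{\rm(a)} If $w\ge0$ is a classical supersolution of \eqref{eq}, then $u_\mu\le w$ if and only if $\mu\prec w$.

{\rm(b)} If $\zeta$ is continuous and subcaloric, and $0\le\zeta\le\bH\mu$, there is $\lambda\le\mu$ such that $\zeta\le\bH\lambda$ and $\lambda\prec\zeta$.
\end{lemma}

\begin{proof}
A function $\zeta$ as in (b) is bounded for $t\ge s>0$. Hence
\begin{equation}\label{sub}
\zeta(\cdot,t)\le e^{(t-s)\Delta}\zeta(\cdot,s),\qquad 0<s<t,
\end{equation}
and $\int\zeta(y,t)\,dy$ is nonincreasing in $t$.

(a) By Kato's inequality this applies to $\zeta=(u_\mu-w)_+$. So $\zeta=0$ if and only if $\int\zeta(y,t)\,dy\to0$ as $t\to0$. This is equivalent to $\mu\prec w$, because
\begin{equation}\label{L1}
\|\bH\mu(\cdot,t)-u_\mu(\cdot,t)\|_{L^1}\le\int_0^t\!\!\int_{\R^N}g(\bH\mu)\,dy\,ds\to0 .
\end{equation}

(b) The measures $\zeta(y,s)\,dy$ are tight as $s\to0$. Along a sequence they converge narrowly to some $\lambda\le\mu$, and \eqref{sub} gives $\zeta\le\bH\lambda$. By monotonicity, $\int\zeta(y,t)\,dy\to|\lambda|=\int\bH\lambda(y,t)\,dy$. Hence $\lambda\prec\zeta$.
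\end{proof}

\begin{proposition}\label{p:all}
Every solution $u$ satisfies
$$u\le2C_0\sup\{J[\lambda]:\lambda\in\cM,\ u_\lambda\le u\}\qquad\text{in }Q.$$
\end{proposition}

\begin{proof}
Fix $(x,t)\in Q$ and $\varepsilon>0$. Choose $R$ such that $b(x)\le2\varepsilon$ in \eqref{KO}, and put $f_s=u(\cdot,s)\one_{B_R(x)}$. By subadditivity and comparison with $b$,
$$u(x,t+s)\le u_{f_s}(x,t)+2\varepsilon .$$
Let $h_s\le f_s$ be given by Lemma~\ref{l:key}, and let $a_s=\bH h_s(x,t)$. By \eqref{low},
$$\tfrac34a_s\le u_{h_s}(x,t)\le u(x,t+s)\le C_0a_s+2\varepsilon .$$
Thus $a_s$ is bounded as $s\to0$. So are the masses of the $h_s$, which vanish outside $B_R(x)$.

Along a sequence $s\to0$, $h_s\,dy$ converges narrowly to a compactly supported measure $\mu$, and $u_{h_s}$ converges to a solution $v\le\min(u,\bH\mu)$. With $a=\bH\mu(x,t)$, and using Fatou's lemma, we get
$$v(x,t)\ge\tfrac34a,\qquad u(x,t)\le C_0a+2\varepsilon,\qquad\bG[g(\bH\mu)](x,t)\le\tfrac14a .$$
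The last inequality shows that $g(\bH\mu)$ is integrable on $B_{R+1}(x)\times(0,t/2)$. On the rest of $\R^N\times(0,1)$, $\bH\mu$ is bounded and integrable. Hence $\mu\in\cM$.

By Lemma~\ref{l:tr} there is $\lambda\le\mu$ with $u_\lambda\le v\le\bH\lambda$. Then $u_\lambda\le u$, and
$$J[\lambda](x,t)\ge v(x,t)-\bG[g(\bH\mu)](x,t)\ge a/2 .$$
Thus $u(x,t)\le2C_0J[\lambda](x,t)+2\varepsilon$, and $\varepsilon$ is arbitrary.
\end{proof}

Now let $\mu\in\cM$, $\mu\le\nu$. By \eqref{L1}, $u_\lambda\le u_\mu$ implies $\lambda\le\mu$. So Proposition~\ref{p:all} gives $u_\mu\le2C_0\cP_\nu$. Taking the supremum over $\mu$ proves Theorem~\ref{t:main}.\qed

\section{Proof of Theorem \ref{t:mod} and Corollary \ref{c:F}}
Let $u$ be a solution, and put
$$\cA=\{\mu\in\cM:u_\mu\le u\}=\{\mu\in\cM:\mu\prec u\}.$$
This set is directed upward. Indeed, given $\mu_1,\mu_2\in\cA$, apply Lemma~\ref{l:tr}(b) to $\zeta=\max(u_{\mu_1},u_{\mu_2})\le\bH(\mu_1+\mu_2)$. The resulting measure $\lambda$ belongs to $\cA$, and $u_{\mu_i}\le\bH\lambda$ gives $\mu_i\le\lambda$.

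Therefore $u^*=\sup_{\mu\in\cA}u_\mu$ is a $\sigma$-moderate solution. By Proposition~\ref{p:all} and \eqref{low}, $u^*\le u\le Cu^*$.

To prove that $u=u^*$ we start from the convexity device of \cite{MV1}. Let $\varepsilon=1/(2C)$ and
$$w=u^*-\varepsilon(u-u^*)\ge u^*/2 .$$
Since $(1+\varepsilon)u^*=w+\varepsilon u$, we have $(1+\varepsilon)g(u^*)\le g(w)+\varepsilon g(u)$. So $w$ is a supersolution.

Fix $\mu\in\cA$ and put $\zeta=(u_\mu-w)_+$. Let $\lambda$ be given by Lemma~\ref{l:tr}(b). Since $\zeta\le u^*-w\le u-u^*$, we have $\lambda\prec u-u^*$. Every $\mu'\in\cA$ satisfies $\mu'\prec u^*$, so by additivity $\mu'+\lambda\in\cA$. By induction, $j\lambda\in\cA$, and hence $j\lambda\prec u^*$, for all $j\in\mathbb N$.

On the set $\{\zeta>0\}$ we have $u^*\le2w\le2\bH\mu$. As $\zeta\le\bH\lambda$, it follows that
$$j\zeta\le2\bH\mu+(j\bH\lambda-u^*)_+\qquad\text{in }Q.$$
Integrating over $\R^N$ and letting $t\to0$, we find $j|\lambda|\le2|\mu|$ for all $j$. Hence $\lambda=0$, that is, $u_\mu\le w$. The supremum over $\mu\in\cA$ gives $u^*\le w$, and therefore $u=u^*$.

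Suppose now that $\mu_n$ increases and $u_{\mu_n}\uparrow u$. Let $\nu=\lim\mu_n$. Clearly $u\le u_\nu$. Let $\mu\in\cM$, $\mu\le\nu$. Taking densities with respect to a finite measure for which $\mu$ and all the $\mu_n$ are absolutely continuous, we see that $|(\mu-\mu_n)_+|\to0$. Since $\mu_n\prec u$,
$$\limsup_{t\to0}\int(\bH\mu-u)_+dy\le|(\mu-\mu_n)_+|\qquad\forall n .$$
So $\mu\prec u$, that is, $u_\mu\le u$. Thus $u_\nu=u$, and Theorem~\ref{t:mod} is proved.\qed

\medskip
We turn to Corollary~\ref{c:F}. If a solution $u$ vanishes initially on $F^c$, every $\mu\in\cA$ is carried by $F$. By Theorem~\ref{t:mod}, $u\le u_{\nu_F}$.

Conversely, let $B$ be a ball whose closure lies in $F^c$. The solutions $u_\mu$ with $\mu(F^c)=0$ are subcaloric and vanish initially on $B$. By \eqref{KO} they are uniformly bounded on $B\times(0,\infty)$. Hence their supremum $u_{\nu_F}$ tends to $0$ locally uniformly in $B$ as $t\to0$. This proves that $\bar u_F=u_{\nu_F}$.

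For $g(r)=r^q$, use the identity
\begin{equation}\label{opt}
\sup_{\theta\ge0}(\theta A-\theta^qB)=c_qA^{q'}B^{-1/(q-1)}\qquad(A,B>0).
\end{equation}
With a change of variables it gives $\cP_{\nu_F}(x,t)=c_qt^{-1/(q-1)}\mathrm{Cap}_q((F-x)/\sqrt t)$, and Theorem~\ref{t:main} applies.\qed

\section{Proof of Theorem \ref{t:wiener}}
From now on $g(r)=r^q$, and constants depend on $N$ and $q$. We write $T_n=T_n(0,1)$, and $\|\cdot\|_q$ is the norm of $L^q(\R^N,dy)$. Recall that $\|\bH\mu(\cdot,s)\|_q$ is nonincreasing in $s$. The point is that the nonlinear term decouples over the shells.

\begin{lemma}\label{l:dec}
If $\mu\in\cM$ and $\mu_n=\mu|_{T_n}$, then
$$\bG[(\bH\mu)^q](0,1)\approx\sum_{n\ge0}e^{-n/4}\cE_{1/(n+1)}(\mu_n).$$
\end{lemma}

\begin{proof}
By Jensen's inequality, $I(s)=\int H(y,1-s)\bH\mu(y,s)^q\,dy$ is nonincreasing. So the left side is comparable to $\int_0^{1/2}I(s)\,ds$. For $0<s\le1/2$ put
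$$\beta=\frac{q(1-s)}{q(1-s)+s}\in[1-s,1],\qquad y=\beta y'.$$
Completing the square gives
$$\frac{|y|^2}{q(1-s)}+\frac{|y-z|^2}s=\frac{|z|^2}{q(1-s/q')}+\frac{|y'-z|^2}{s/\beta}.$$
Since $s\le s/\beta\le2s$, we deduce that
\begin{equation}\label{ker}
H(y,1-s)^{1/q}H(y-z,s)\approx\exp\Big(-\frac{|z|^2}{4q(1-s/q')}\Big)H(y'-z,s/\beta).
\end{equation}

If $z\in T_n$ and $s\le\frac1{2(n+1)}$, the exponential is at least $ce^{-n/(4q)}$. As $(\bH\mu)^q\ge\sum_n(\bH\mu_n)^q$,
$$\int_0^{1/2}I\,ds\ge c\sum_ne^{-n/4}\int_0^{1/(2n+2)}\|\bH\mu_n(\cdot,2s)\|_q^q\,ds .$$
This is the lower bound.

For the upper bound let $w_n(y)=1+\big|n-|y|^2\big|$. Since $q'>1$, we have $\sum_nw_n(y)^{-q'}\le c$. By H\"older's inequality,
$$(\bH\mu)^q\le c\sum_n(w_n\bH\mu_n)^q .$$
For $z\in T_n$ we have $w_n(y)\le2(1+\sqrt{n+1}\,|y-z|)^2$ and $|y-z|\le|y'-z|+s\sqrt{n+1}$. Therefore
$$w_n(y)\le2\big(1+(n+1)s\big)^2\big(1+|y'-z|/\sqrt s\big)^2 .$$
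Combining this with \eqref{ker} and $(1-s/q')^{-1}\ge1+s/q'$, we get
$$w_n(y)H(y,1-s)^{1/q}H(y-z,s)\le c\big(1+(n+1)s\big)^2e^{-\frac n{4q}(1+s/q')}H(y'-z,4s).$$
Integrate against $\mu_n(dz)$, raise to the power $q$, and integrate in $y$. This yields
$$I(s)\le c\sum_ne^{-n/4}\big(1+(n+1)s\big)^{2q}e^{-(n+1)s/(4q')}\|\bH\mu_n(\cdot,s)\|_q^q .$$
The integral of the $n$-th term over $j\le(n+1)s\le j+1$ is at most
$$e^{-n/4}(2+j)^{2q}e^{-j/(4q')}\cE_{1/(n+1)}(\mu_n).$$
Summing over $j\ge0$ and $n\ge0$ completes the proof.
\end{proof}

For fixed $a,b>0$ and any measure $\nu$,
\begin{equation}\label{ab}
\sup\{a|\mu|-b\,\cE_\delta(\mu):\mu\in\cM,\ \mu\le\nu\}\approx\cC_\delta(\nu),
\end{equation}
with constants depending only on $a,b,q$. To see this, replace $\mu$ by $\varepsilon\mu$ on either side, with $\varepsilon=\varepsilon(a,b,q)\le1$ small.

We also have $\bH\mu(0,1)\approx\sum_ne^{-n/4}|\mu_n|$. By Lemma~\ref{l:dec}, $J[\mu](0,1)$ lies between two sums of the form
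$$\sum_ne^{-n/4}\big(a|\mu_n|-b\,\cE_{1/(n+1)}(\mu_n)\big).$$
Any finite number of the measures $\mu_n\le\nu|_{T_n}$ can be chosen independently in $\cM$, with the others equal to $0$. So the supremum over $\mu$ can be taken term by term. By \eqref{ab} and Theorem~\ref{t:main}, we obtain \eqref{ser} at $(0,1)$.

For $\delta>0$ let $\nu^\delta(A)=\delta^{1/(q-1)-N/2}\nu(\sqrt\delta A)$. A change of variables gives
\begin{equation}\label{scal}
u_{\nu^\delta}(y,s)=\delta^{\frac1{q-1}}u_\nu(\sqrt\delta y,\delta s),\qquad
\cC_{\rho}(\nu^\delta)=\delta^{\frac1{q-1}-\frac N2}\cC_{\delta\rho}(\nu).
\end{equation}
Together with translation invariance, this proves \eqref{ser} at every point.

Finally, we use the following known fact: for every Borel set $E$,
$$C_{2/q,q'}(E)\approx\sup\{|\mu|^{q'}:\mu(E^c)=0,\ \cE_1(\mu)\le1\}.$$
Indeed, $\cE_1(\mu)^{1/q}$ is equivalent to the norm of $\mu$ in $B^{-2/q}_{q,q}(\R^N)$ \cite{Tr}, so the right side is the dual form of the Besov capacity, which is equivalent to the Bessel capacity \cite[\S\S2.5, 4.4]{AH}. By \eqref{opt} and \eqref{scal},
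\begin{equation}\label{bes}
\cC_\delta(\nu_E)\approx\delta^{\frac N2-\frac1{q-1}}C_{2/q,q'}(E/\sqrt\delta).
\end{equation}
Now \eqref{V} follows from \eqref{ser}, Corollary~\ref{c:F} and \eqref{bes} with $\delta=t/(n+1)$.\qed

\section{Proof of Theorem \ref{t:comp}}
By translation and scaling it suffices to work at $(0,1)$. Put $F_n=F\cap T_n$. By \eqref{bes} and Theorem~\ref{t:wiener},
$$W_F(0,1)\approx\sum_ne^{-n/4}\cC_{n+1}(\nu_{F_n}),\qquad
\bar u_F(0,1)\approx\sum_ne^{-n/4}\cC_{1/(n+1)}(\nu_{F_n}).$$
Since $\cC_\delta$ is nonincreasing in $\delta$, we have $W_F\le c\,\bar u_F$ for all $q>1$.

\medskip\noindent\textit{The case $q>3$.} Put $\ell=(n+1)^{-1/2}$. By \eqref{ab}, it is enough to prove that $\cE_{n+1}(\mu)\le c\,\cE_{\ell^2}(\mu)$ for all $\mu\in\cM$ carried by $T_n$.

Let $\kappa(y)=\mu(B_\ell(y))/|B_\ell|$. Comparing kernels, we find
$$\kappa\le c\,\bH\mu(\cdot,\ell^2),\qquad\bH\mu(\cdot,s)\le c\,\bH\kappa(\cdot,2s)\quad\text{for }s\ge\ell^2 .$$
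The function $\kappa$ vanishes outside a spherical shell $A$ of radial width at most $3\ell$. The integral of $H(y-\cdot,2s)$ over any sphere is at most $c/\sqrt s$, so $\bH\one_A(\cdot,2s)\le c\ell/\sqrt s$. H\"older's inequality gives $(\bH\kappa)^q\le(\bH\one_A)^{q-1}\bH(\kappa^q)$. Hence
$$\|\bH\mu(\cdot,s)\|_q^q\le c\,(\ell/\sqrt s)^{q-1}\|\bH\mu(\cdot,\ell^2)\|_q^q\qquad\text{for }s\ge\ell^2 .$$
As $q>3$, the integral of the right side over $(\ell^2,\infty)$ is at most
$$c\,\ell^2\|\bH\mu(\cdot,\ell^2)\|_q^q\le c\,\cE_{\ell^2}(\mu),$$
as required.

\medskip\noindent\textit{The case $1<q\le3$.} For $\mu=\theta\one_{T_k}dy$ we have $\cE_{1/(k+1)}(\mu)\le\theta^q|T_k|/(k+1)$, and $|T_k|\approx k^{N/2-1}$ for $k\ge1$. Optimizing in $\theta$ gives
$$\bar u_{F^k}(0,1)\ge c\,k^{\frac1{q-1}+\frac N2-1}e^{-k/4}.$$
In $W_{F^k}(0,1)$ only the terms $n=k$ and $n=k+1$ occur. Both rescaled sets lie in $A_k=\{y:k/(k+1)\le|y|^2\le1\}$. Hence
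$$W_{F^k}(0,1)\le c\,k^{\frac N2-\frac1{q-1}}e^{-k/4}C_{2/q,q'}(A_k),$$
and
$$\frac{\bar u_{F^k}(0,1)}{W_{F^k}(0,1)}\ge\frac{c\,k^{(3-q)/(q-1)}}{C_{2/q,q'}(A_k)} .$$
The denominator is bounded, which settles the case $q<3$.

If $q=3$, the compact sets $A_k$ decrease to the unit sphere, so their capacities tend to that of the sphere. A set of finite $(N-\alpha p)$-dimensional Hausdorff measure has zero $C_{\alpha,p}$-capacity \cite[\S5.1]{AH}, and here $\alpha p=\frac23\cdot\frac32=1$. Hence the denominator tends to $0$.\qed

\end{document}
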